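\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\begin{center}
{\large\bf NONCOMMUTATIVE CONNECTIONS AND\\[2mm]
THE ISOPERIMETRIC INEQUALITY FOR MATRICES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
We prove an isoperimetric inequality for arbitrary hermitian matrices.
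The Chern--Simons term of $2k+1$ matrices, which is the volume they
enclose, is bounded by the power $k+\frac12$ of the Schatten $k$-norm of
their commutators. The constant does not depend on the size of the
matrices, and no larger Schatten exponent has this property. For three
matrices we obtain the Euclidean constant $36\pi$, up to a correction
which vanishes in the commutative limit. We also find, for each size, the
sharp inequality between the Chern--Simons and Yang--Mills terms of three
matrices; its extremals are the fuzzy spheres. This gives the ground
states of the Higgs potential of noncommutative connections over a
$SU(2)$-vector bundle when the potential is no longer a perfect square.
\end{abstract}
\vspace{5mm}

Dubois-Violette and Masson \cite{DVM}, extending \cite{DVKM}, showed that
a noncommutative connection over the endomorphism algebra of a
$SU(n)$-vector bundle contains a Higgs field, which is at each point a
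tuple of hermitian matrices. For $n=2$ its potential is the sum of a
quartic Yang--Mills term, a cubic Chern--Simons term and a mass term. The
minima can be read off because the three coefficients make a perfect
square. For other coefficients one needs to know how large the
Chern--Simons term can be when the size of the commutators is given.

This question is a basic one for matrix geometry \cite{HOP,MAD}. There,
$2k+1$ hermitian matrices stand for a closed hypersurface of $\R^{2k+1}$,
the Chern--Simons term for the enclosed volume, and the commutators for
the area element. One is therefore asking whether the isoperimetric
inequality holds for arbitrary matrices, which need not approximate any
manifold. We prove that it does, in every odd dimension and uniformly in
the size of the matrices.

We know of no earlier inequality of this kind. The bounds of
B\"ottcher--Wenzel type \cite{BW,FOX} control the cubic term by the norms
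of the matrices themselves, and these are not controlled by the
commutators. The Helton--Howe formula \cite{HH} interprets traces of
antisymmetrized products as volumes, but for an even number of operators,
where the trace vanishes in finite dimension. For three matrices, the
fuzzy sphere was identified as the ground state in \cite{MYE,ABN} by
comparing the solutions given by representations of $su(2)$. Recently
Phan \cite{PHA} proved by a second variation argument that, for the
coefficients of the polarized IKKT model, all local minima are such
solutions.

Section~\ref{s1} fixes the definitions. The isoperimetric inequality
(Theorem~\ref{main}) is proved in Section~\ref{s2}. In Section~\ref{s3}
we recover the Euclidean constant for three matrices
(Theorem~\ref{eucl}). Section~\ref{s4} contains the sharp inequality at
fixed size (Theorem~\ref{sharp}) and the applications to Higgs
potentials.

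\section{Higgs fields and matrix geometry}\label{s1}

We write $\|Y\|_p=(\Tr|Y|^p)^{1/p}$ for the Schatten norms and $\|Y\|$
for the operator norm. Traces are never normalized.

\subsection{The Higgs field}\label{higgs}

Let $E$ be a $SU(n)$-vector bundle, $\fA$ the algebra of sections of
$\End(E)$, and $W$ a hermitian vector bundle of rank $N$ over the same
base. The sections of $\Hom(E,W)$ form a right $\fA$-module; the module
$\fA$ of \cite{DVM} corresponds to $W=E$. A noncommutative connection on
it satisfies
$\widehat\nabla_\cX(mS)=(\widehat\nabla_\cX m)S+m\,\cX(S)$ for every
derivation $\cX$ of $\fA$. Along the inner derivation defined by a
traceless $\gamma$, this rule forces
\[
\widehat\nabla_{ad_\gamma}m=B(\gamma)m-m\gamma ,
\]
where $B(\gamma)$ is an endomorphism of $W$. The map $B$ is the Higgs
field. For a hermitian connection it sends $su(E)$ to $u(W)$. The
curvature on two inner derivations is
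$[B(\gamma),B(\gamma')]-B([\gamma,\gamma'])$.

At a point of the base, elements $\gamma_a$ of $su(E)$ thus give
hermitian $N\times N$ matrices $X_a=iB(\gamma_a)$, subject to no
relation. The components of the Chern--Simons form $\Tr B^{2k+1}$ are the
traces of the antisymmetrized products of $2k+1$ of them.

\subsection{Volume and area}

Let $k\ge1$ and $d=2k+1$. For a tuple $X=(X_1,\dots,X_d)$ of hermitian
$N\times N$ matrices, put $F_{ab}=-i[X_a,X_b]$ and
\begin{equation}\label{vol}
\cV(X)=\frac{(-2\pi i)^k}{k!\,d}\sum_{\tau\in\mathfrak S_d}\sgn(\tau)
\Tr\big(X_{\tau(1)}\cdots X_{\tau(d)}\big).
\end{equation}
We call this real number the volume of $X$. The normalization is such
that, when $-i[\ ,\ ]$ is replaced by a Poisson bracket and $(2\pi)^k\Tr$
by the Liouville integral, $\cV$ becomes
$\int x_1\dd x_2\wedge\dots\wedge\mathrm dx_d$.

For $d=3$ we write $(F_1,F_2,F_3)=(F_{23},F_{31},F_{12})$. Then
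$\cV=2\pi\Tr(X_aF_a)$ for each $a$, without summation. We define the area
by
\begin{equation}\label{area}
\cA(X)=2\pi\max\Big\{\sum_a\Tr(V_aF_a)\ :\ V_a=V_a^*,\ \sum_aV_a^2\le1\Big\}.
\end{equation}
Taking only one nonzero $V_a$, and then using H\"older's inequality for
the columns $(V_a)$ and $(F_a)$, one finds
\begin{equation}\label{areabounds}
2\pi\max_a\|F_a\|_1\le\cA(X)\le2\pi\Tr\sqrt{F_1^2+F_2^2+F_3^2}.
\end{equation}
Upper bounds in terms of $\cA$ therefore also hold for the Nambu--Goto
area on the right.

The fuzzy sphere is the triple $J$ of standard generators of the
irreducible $N$-dimensional representation of $su(2)$. It satisfies
$F_a=J_a$, and
\begin{equation}\label{fuzzy}
\Tr J_a^2=\nu_N:=\frac{N(N^2-1)}{12},\qquad \cV(J)=2\pi\nu_N,\qquad
\cA(J)=\pi N\sqrt{N^2-1}.
\end{equation}

\subsection{The Dirac operator}\label{dirac}

Let $\sigma_1,\dots,\sigma_d$ be anticommuting hermitian
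$2^k\times2^k$ matrices with $\sigma_a^2=1$ and
$\sigma_1\cdots\sigma_d=i^k$. The trace of a product of an odd number of
them vanishes if there are fewer than $d$ factors, and
\begin{equation}\label{cliff}
\Tr(\sigma_{a_1}\cdots\sigma_{a_d})=(2i)^k\epsilon_{a_1\dots a_d}.
\end{equation}
For $x\in\R^d$ put $\xi_a=X_a-x_a$, and define on $\C^{2^k}\otimes\C^N$
\[
D(x)=\sum_a\sigma_a\xi_a,\qquad H(x)=\sum_a\xi_a^2,\qquad
\Phi=i\sum_{a<b}\sigma_a\sigma_bF_{ab}.
\]
Then $D(x)^2=H(x)+\Phi$, and the hermitian matrix $\Phi$ does not depend
on $x$. Since $\Phi=\sum_{a\ne b}\sigma_a\sigma_bX_aX_b$, formula
\eqref{cliff} gives
\begin{equation}\label{voldirac}
\Tr\big(D(0)\Phi^k\big)=(-1)^k\,k!\,d\,\pi^{-k}\,\cV(X).
\end{equation}

The eigenvalues of $D(x)$ lie within $\|D(0)\|$ of $|x|$ and of $-|x|$,
in equal numbers. In particular the polynomial $\det D(x)$ is not zero.
For almost every $x$, half the signature of $D(x)$ is thus an integer
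$\iota(x)$. For three matrices this is the index of Hastings and Loring
\cite{HL}, which Berenstein and Dzienkowski \cite{BD} used to define the
region enclosed by $X$.

\section{The isoperimetric inequality}\label{s2}

\begin{theo}\label{main}
For every $k\ge1$ there is a constant $C_k$ such that any $2k+1$
hermitian matrices, of any size, satisfy
\[
|\cV(X)|\le C_k\Big(\sum_{a<b}\big\|[X_a,X_b]\big\|_k\Big)^{k+\frac12}.
\]
No such constant exists if $\|\cdot\|_k$ is replaced by $\|\cdot\|_p$
with $p>k$.
\end{theo}

We shall construct a smoothed index $\eta_s(x)$ whose integral is close
to $\cV$ and which is close to $\Z$ in the mean. At a suitable scale $s$
it is everywhere smaller than $\frac12$, and its integral must then be
small.

Throughout this section $C$ denotes constants depending only on $k$, and
\[
\mu=\|\Phi\|_k^k,\qquad \varepsilon=\|\Phi\|^{1/2},\qquad
\text{so that}\quad\varepsilon^{2k}\le\mu .
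\]
By \eqref{voldirac} we may assume $\Phi\ne0$. We use the
Araki--Lieb--Thirring inequality \cite{ARA}: for positive semidefinite
matrices $A,B$ and $p\ge1$,
\begin{equation}\label{alt}
\Tr(B^{1/2}AB^{1/2})^p\le\Tr(A^pB^p).
\end{equation}

\subsection{Integration over $x$}

For $s>0$ put $R=R_s(x)=s^2(H(x)+s^2)^{-1}$, so that $0<R\le1$. For
$q>d/2$ let $b_q=\int_{\R^d}(1+|y|^2)^{-q}\dd y$. In particular
\begin{equation}\label{bq}
b_{k+2}=\frac{\pi^{k+1}}{2\,(k+1)!}.
\end{equation}
The next lemma is a form of the diamagnetic inequality (see \cite{SIM}).
It is the reason why $N$ does not appear in the estimates.

\begin{lem}\label{dia}
For $t>0$ and $q>d/2$ one has the matrix inequalities
\[
\int_{\R^d}e^{-tH(x)}\dd x\le(\pi/t)^{d/2},\qquad
\int_{\R^d}R_s(x)^q\dd x\le b_q\,s^d .
\]
\end{lem}

\begin{proof}
The contractions $S_m(x)=(e^{-t\xi_1^2/m}\cdots e^{-t\xi_d^2/m})^m$
converge to $e^{-tH(x)}$. Each factor is the average of $e^{ip\xi_a}$
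over a centered Gaussian $p$ of variance $2t/m$. Hence
$S_m(x)=\mathbb E[e^{-iP\cdot x}U]$, where $U$ is a random unitary matrix
not depending on $x$ and $\mathbb E\,e^{-iP\cdot x}=e^{-t|x|^2}$. The
Fourier transform of a Gaussian is positive, so for $\delta>0$
\[
\Big\|\int e^{-\delta|x|^2}S_m(x)\dd x\Big\|
\le\mathbb E\int e^{-\delta|x|^2-iP\cdot x}\dd x
=\int e^{-(\delta+t)|x|^2}\dd x\le(\pi/t)^{d/2}.
\]
Let $m\to\infty$ and then $\delta\to0$. The second inequality follows
from $R^q=\Gamma(q)^{-1}\int_0^\infty t^{q-1}e^{-t}e^{-tH/s^2}\dd t$.
\end{proof}

\subsection{The resolvent expansion}

Put $\Psi=\Phi/s^2$ and consider the Birman--Schwinger norm
\[
\kappa=\kappa_s(x)=\big\|\,|\Psi|^{1/2}R\,|\Psi|^{1/2}\big\|.
\]
One has $\|R^{1/2}\Psi R^{1/2}\|\le\kappa\le\varepsilon^2/s^2$. Since
$D^2+s^2=s^2(R^{-1}+\Psi)$, squaring the Neumann series gives, for any
matrix $K$ and wherever $\kappa\le\frac12$,
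\begin{equation}\label{neumann}
\begin{split}
s^4\Tr\big(K(D^2+s^2)^{-2}\big)&=\sum_{l\ge0}T_l(K),\\
T_l(K)&=(-1)^l\sum_{j=0}^l\Tr\big(K(R\Psi)^jR^2(\Psi R)^{l-j}\big).
\end{split}
\end{equation}
If $K$ is linear in the $\sigma_a$, then $T_l(K)=0$ for $l<k$, because
only $2l+1<d$ matrices $\sigma_a$ occur.

Let $q=2$ if $k=1$, and $q=k+\frac{k}{2k-2}$ if $k\ge2$. In both cases
$q>d/2$. By Lemma~\ref{dia}, the function $m_s(x)=\Tr(R^q|\Psi|^k)$
satisfies
\begin{equation}\label{ms}
0\le m_s\le\mu s^{-2k},\qquad \int m_s\dd x\le b_q\,\mu s .
\end{equation}

\begin{lem}\label{words}
Let $K$ be $D(x)/s$ or one of the $\sigma_a$. For $l\ge k$,
\[
|T_l(K)|\le d\,(l+1)\,\kappa^{l-k}\,m_s .
\]
\end{lem}

\begin{proof}
Since $\xi_a^2\le H$, we have $\|KR^{1/2}\|=\|R^{1/2}K\|\le d$. In
\eqref{neumann}, the term $j=l$ is the complex conjugate of the term
$j=0$. By cyclicity, each term with $j<l$ has the form
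\[
w=\Tr(G_0\Psi G_1\Psi\cdots G_{l-1}\Psi),
\]
where $G_0$ is $R^2$ or $RKR^2$, each other $G_i$ is $R$ or $RKR$, and
$K$ occurs once. It is enough to prove $|w|\le d\,\kappa^{l-k}m_s$.

Let $k=1$. Write $\Psi=|\Psi|^{1/2}\sgn(\Psi)|\Psi|^{1/2}$. Estimate
$|\Psi|^{1/2}G_0|\Psi|^{1/2}$ in trace norm by
$\|R|\Psi|^{1/2}\|_2^2=m_s$, and each other $|\Psi|^{1/2}G_i|\Psi|^{1/2}$
in operator norm by $\kappa$. In the one place where $K$ occurs there is
an additional factor $d$. This gives the claim.

Let $k\ge2$. One power of $R$ for each $\Psi$ would lead to $R^k$, which
is not integrable. We therefore share the extra power contained in $G_0$
among the $k$ factors which follow it. Put $\delta=\frac1{2k-2}$ and
\[
\alpha_i=\tfrac12+(k+1-i)\delta,\qquad\beta_i=\tfrac12-(k-i)\delta
\qquad(1\le i\le k),
\]
and $\alpha_i=\beta_i=\frac12$ for $k<i\le l$. Then
\[
0\le\beta_i\le\tfrac12,\qquad\beta_i+\alpha_{i+1}=1,\qquad
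\beta_l=\tfrac12,\qquad\alpha_1\le\tfrac32 .
\]
So we can write $G_0=R^{1/2}B_0R^{\alpha_1}$ and
$G_i=R^{\beta_i}B_iR^{\alpha_{i+1}}$, where the $B_i$ containing $K$ has
norm at most $d$ and the others have norm at most $1$. Now
$w=\Tr\prod_{i=1}^l(B_{i-1}R^{\alpha_i}\Psi R^{\beta_i})$, and H\"older's
inequality gives
\[
|w|\le d\,\kappa^{l-k}\prod_{i=1}^k\|R^{\alpha_i}\Psi R^{\beta_i}\|_k .
\]
For $i\le k$ we have $\alpha_i+\beta_i=1+\delta$. The three lines
theorem, applied to $z\mapsto R^{(1+\delta)z}\Psi R^{(1+\delta)(1-z)}$,
bounds each factor by $\|R^{1+\delta}\Psi\|_k=\|\Psi R^{1+\delta}\|_k$.
Finally, \eqref{alt} with $p=k/2$ gives
$\|R^{1+\delta}\Psi\|_k^k\le\Tr(R^{k(1+\delta)}|\Psi|^k)=m_s$.
\end{proof}

For $s\ge2\varepsilon$ the expansion \eqref{neumann} is valid at every
$x$. Outside a small set, it is valid at every scale.

\begin{lem}\label{bad}
The set $\Omega=\{x:\kappa_s(x)>\frac12\text{ for some }s>0\}$ has
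Lebesgue measure at most $C\mu\varepsilon$.
\end{lem}

\begin{proof}
For every $s>0$,
\[
(H+s^2)^{-1}\le(H+4\varepsilon^2)^{-1}
+\int_0^\infty(1-e^{-4\varepsilon^2t})\,e^{-s^2t}e^{-tH}\dd t .
\]
Hence $\kappa_s(x)\le\frac14+u(x)$, where
\[
u(x)=\int_0^\infty(1-e^{-4\varepsilon^2t})\,u_t(x)\dd t,\qquad
u_t(x)=\big\|\,|\Phi|^{1/2}e^{-tH(x)}|\Phi|^{1/2}\big\|_k .
\]
By \eqref{alt}, $u_t^k\le\Tr(|\Phi|^ke^{-ktH})$. Lemma~\ref{dia} then
gives $\|u_t\|_{L^k}\le C\mu^{1/k}t^{-1-\frac1{2k}}$. By Minkowski's
inequality,
\[
\|u\|_{L^k}\le C\mu^{1/k}\int_0^\infty(1-e^{-4\varepsilon^2t})\,
t^{-1-\frac1{2k}}\dd t\le C(\mu\varepsilon)^{1/k}.
\]
Since $u>\frac14$ on $\Omega$, the lemma follows.
\end{proof}

\subsection{The smoothed index}

Let $g(y)=\frac2\pi\int_0^y(1+t^2)^{-2}\dd t$. This odd function tends to
$\frac12$ at $+\infty$. Define
\[
\eta_s(x)=\Tr g\big(D(x)/s\big).
\]
Then $\eta_s(x)\to0$ as $s\to\infty$, and $\eta_s(x)\to\iota(x)$ as
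$s\to0$ for almost every $x$. Wherever $\kappa\le\frac12$, formula
\eqref{neumann} gives
\begin{equation}\label{deriv}
s\,\partial_s\eta_s=-\frac2\pi\sum_{l\ge k}T_l(D/s),\qquad
s\,\partial_a\eta_s=-\frac2\pi\sum_{l\ge k}T_l(\sigma_a),
\end{equation}
where $\partial_a=\partial/\partial x_a$. By Lemma~\ref{words}, both
sums are bounded by $Cm_s$, and their parts with $l>k$ by $C\kappa m_s$.

\begin{prop}\label{eta}
For $s\ge2\varepsilon$, the function $\eta_s$ is integrable on $\R^d$,
tends to zero at infinity, and satisfies
\begin{itemize}
\item[(i)] $\sup|\eta_s|\le C\mu s^{-2k}$ and
$\int|\nabla\eta_s|\dd x\le C\mu$,
\item[(ii)] $\int\dist(\eta_s,\Z)\dd x\le C\mu s$,
\item[(iii)] $\big|\int\eta_s\dd x-\cV(X)\big|\le C\mu\varepsilon^2/s$.
\end{itemize}
\end{prop}

\begin{proof}
The position of the spectrum of $D(x)$, noted in Section~\ref{dirac},
shows that $\eta_s(x)\to0$ as $|x|\to\infty$. For fixed $X$ and $s$ we
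have $\|R\|=O(|x|^{-2})$, and $T_l$ contains $l+2$ factors $R$. Hence
$\nabla\eta_s=O(|x|^{-d-3})$ and $\eta_s=O(|x|^{-d-2})$.

(i) We have $|\eta_s|\le C\int_s^\infty m_r\dd r/r$ and
$|\nabla\eta_s|\le Cm_s/s$. Now use \eqref{ms}.

(ii) For almost every $x\notin\Omega$,
\[
|\eta_s(x)-\iota(x)|\le C\int_0^sm_r(x)\,\frac{\mathrm dr}r .
\]
By \eqref{ms}, the integral over $x$ of the right side is at most
$C\mu s$. On $\Omega$ use $\dist(\eta_s,\Z)\le\frac12$ and
Lemma~\ref{bad}.

(iii) We first show that
\begin{equation}\label{cancel}
\int T_k(D/s)\dd x=0 .
\end{equation}
This is the counterpart of the cancellation found by Bismut and Freed for
the eta invariant \cite{BF}. Let $Q=(H+z)^{-1}$ with $z>0$, so that
$\partial_aQ=2Q\xi_aQ$. By \eqref{cliff}, in a trace containing one
$\sigma_a$ and exactly $k$ factors $\Phi$, the matrix $\sigma_a$ can be
moved past any $\Phi$. Therefore
\[
\sum_a\partial_a\Tr\big(\sigma_a(Q\Phi)^k\big)=2k\Tr\big(DQ(\Phi Q)^k\big).
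\]
Differentiate in $z$, using $\partial_zQ=-Q^2$, and put $z=s^2$. This
gives
\[
T_k(D/s)=\frac{(-1)^{k+1}s^3}{2k}\sum_a\partial_a\,
\partial_z\Tr\big(\sigma_a(Q\Phi)^k\big).
\]
The right side is the divergence of a vector field which is
$O(|x|^{-2k-2})$. The sphere of radius $|x|$ has area $O(|x|^{2k})$, so
\eqref{cancel} follows.

Only the terms with $l>k$ remain, and thus
\begin{equation}\label{drift}
\Big|\int s\,\partial_s\eta_s\dd x\Big|
\le C\frac{\varepsilon^2}{s^2}\int m_s\dd x\le\frac{C\mu\varepsilon^2}s .
\end{equation}
Put $I(s)=\int\eta_s\dd x$. By Fubini's theorem and \eqref{drift},
$|I(s')-I(s)|\le C\mu\varepsilon^2/s$ for $s'\ge s$. It remains to prove
that $I(s)\to\cV(X)$ as $s\to\infty$, with $X$ fixed.

Integrate by parts and use $\sum_ax_a\sigma_a=D(0)-D(x)$:
\[
d\,I(s)=-\int x\cdot\nabla\eta_s\dd x
=\frac2{\pi s}\int\sum_{l\ge k}T_l\big(D(0)\big)\dd x
+\int s\,\partial_s\eta_s\dd x .
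\]
The last integral tends to zero by \eqref{drift}. In the other one put
$x=sy$. Then $R_s(sy)\to(1+|y|^2)^{-1}$, and
$\|R_s(sy)\|\le C(1+|y|^2)^{-1}$ as soon as $s\ge\sum_a\|X_a\|$. The term
of order $l$ carries the factor $s^{d-1-2l}=s^{2k-2l}$. By dominated
convergence only $l=k$ survives, and
\[
\lim_{s\to\infty}d\,I(s)
=\frac2\pi(-1)^k(k+1)\,b_{k+2}\Tr\big(D(0)\Phi^k\big)=d\,\cV(X)
\]
by \eqref{voldirac} and \eqref{bq}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Take $s=\Lambda\mu^{1/2k}$ with $\Lambda\ge2$, so that
$s\ge2\varepsilon$. By Proposition~\ref{eta}(i) we can choose $\Lambda$,
depending only on $k$, such that $|\eta_s|\le\frac12$ everywhere. Then
$|\eta_s|=\dist(\eta_s,\Z)$, and (ii) and (iii) give
\[
|\cV(X)|\le C\mu s+C\mu\varepsilon^2/s\le C\mu^{1+\frac1{2k}}
=C\|\Phi\|_k^{k+\frac12}.
\]
Since $\|\Phi\|_k\le2\sum_{a<b}\|F_{ab}\|_k$, this is the inequality.

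For the last assertion, let $L\ge2$ and $\zeta=e^{2\pi i/L}$. Let
$U_{2j-1},U_{2j}$ be the clock and shift unitaries of the $j$-th factor
of $(\C^L)^{\otimes k}$, with $U_{2j}U_{2j-1}=\zeta U_{2j-1}U_{2j}$, and
let $U_d=(U_1\cdots U_{2k})^{-1}$. The antisymmetrized sum of the
products of $U_1,\dots,U_{2k}$ equals
\[
k!\prod_j[U_{2j-1},U_{2j}]=k!\,(1-\zeta)^kU_d^{-1}.
\]
So the multilinear form \eqref{vol} satisfies
$|\cV(U)|=(2\pi L|1-\zeta|)^k\ge(8\pi)^k$. By multilinearity we can
choose for each $X_a$ the real or the imaginary part of $U_a$ so that
$|\cV(X)|\ge2^{-d}(8\pi)^k$. Any two of the $U_a^{\pm1}$ commute up to a
factor $1$ or $\zeta^{\pm1}$. Hence $\|F_{ab}\|\le2\pi/L$ and
$\|F_{ab}\|_p\le2\pi L^{k/p-1}$, which tends to zero if $p>k$.
\hfill$\square$

\section{The Euclidean constant}\label{s3}

In this section $d=3$, and $C$ denotes absolute constants.

\begin{theo}\label{eucl}
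Three hermitian matrices of any size, with $\cA(X)\ne0$, satisfy
\[
36\pi\,\cV(X)^2\le\cA(X)^3
\left(1+C\Big(\frac{\max_a\|F_a\|}{\cA(X)}\Big)^{1/3}\right).
\]
The number $36\pi$ cannot be replaced by a larger one.
\end{theo}

By \eqref{areabounds}, the ratio in the correction is always at most
$1/2\pi$. It compares the area of the largest quantum cell with the total
area, and it is of order $1/N$ for the fuzzy sphere. For the proof we
need the classical inequality for functions which are nearly integer
valued.

\begin{lem}\label{real}
If $u$ is a smooth integrable function on $\R^3$ tending to zero at
infinity, then
\[
\int|u|\le\frac1{\sqrt{36\pi}}\Big(\int|\nabla u|\Big)^{3/2}
+\frac32\int\dist(u,\Z).
\]
\end{lem}

\begin{proof}
Put $\bar v=\int|u|$, which we may assume positive, and
$\Delta=\int\dist(u,\Z)\le\bar v$. For $0<t<1$, let $n_t(x)$ be the number
of integers $j\ge0$ with $|u(x)|>j+t$, and let $v(t)=\int n_t\dd x$. If
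$\theta$ is the fractional part of $|u(x)|$, then
\[
\int_0^1n_t\dd t=|u|,\qquad
\int_0^1\big(|u|-n_t\big)_+\dd t=\theta(1-\theta)\le\dist(u,\Z).
\]
Thus $\int_0^1(\bar v-v(t))_+\dd t\le\Delta$. Apply the coarea formula
and the isoperimetric inequality to the sets $\{|u|>j+t\}$. Since the
power $\frac23$ is subadditive,
\[
(36\pi)^{-1/3}\int|\nabla u|\ge\int_0^1v(t)^{2/3}\dd t
\ge\bar v^{-1/3}\int_0^1\min\big(v(t),\bar v\big)\dd t
\ge\bar v^{2/3}\Big(1-\frac\Delta{\bar v}\Big).
\]
Raise this to the power $\frac32$ and use $(1-y)^{3/2}\ge1-\frac32y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eucl}]
Here $\Phi=-\sum_a\sigma_aF_a$. By \eqref{areabounds},
$\varepsilon^2\le\mu\le2\sum_a\|F_a\|_1\le\cA$. Let $s\ge2\varepsilon$,
and regard $\Pi(x)=R^3/(b_3s^3)$ as an $N\times N$ matrix. It is
positive, and $\int\Pi\dd x\le1$ by Lemma~\ref{dia}. Since
$b_3=\pi^2/4$, the term $l=1$ of \eqref{deriv} contributes
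$-2\pi\Tr(\Pi F_a)$ to $\partial_a\eta_s$. The other terms have $L^1$ norm
at most $C\mu\varepsilon^2/s^2$.

Choose a measurable unit vector $e(x)$ pointing along the vector
$(\Tr\Pi(x)F_a)_a$, and put $V_a=\int e_a\Pi\dd x$. For unit vectors
$\phi,\psi\in\C^N$, the Cauchy--Schwarz inequality gives
$|\langle\phi,V_a\psi\rangle|^2\le\int e_a^2\langle\psi,\Pi\psi\rangle\dd x$.
Hence $\sum_aV_a^2\le1$. The term $l=1$ therefore has $L^1$ norm
$2\pi\sum_a\Tr(V_aF_a)\le\cA$, and
\[
\int|\nabla\eta_s|\dd x\le\cA\,(1+C\varepsilon^2/s^2).
\]
Lemma~\ref{real} and Proposition~\ref{eta}(ii), (iii) now give
\[
|\cV|\le\frac{\cA^{3/2}}{\sqrt{36\pi}}
\Big(1+C\frac{\varepsilon^2}{s^2}\Big)+C\cA s .
\]
Let $h=\varepsilon^2/\cA\le1$, and take
$s=2\cA^{1/2}h^{1/3}\ge2\varepsilon$. Both errors are then at most
$C\cA^{3/2}h^{1/3}$. As $\varepsilon^2\le3\max_a\|F_a\|$, the inequality
follows by squaring.

By \eqref{fuzzy}, $36\pi\cV(J)^2=\sqrt{1-N^{-2}}\,\cA(J)^3$. Letting
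$N\to\infty$ shows that $36\pi$ is optimal.
\end{proof}

\section{Ground states}\label{s4}

\subsection{The sharp inequality at fixed size}

The Yang--Mills term involves the norm $\|\cdot\|_2$. For three matrices,
Theorem~\ref{main} shows that the best constant must then depend on $N$.
It can be computed exactly. The argument uses the partial traces of a
commutator along a flag, as in Henrici's bound on the departure from
normality \cite{HEN}, where the same number $\nu_N$ appears.

\begin{theo}\label{sharp}
Three hermitian $N\times N$ matrices satisfy
\[
\big(\Tr X_3F_3\big)^2\le\sqrt{\frac{N(N^2-1)}{12}}\;
\|F_1\|_2\,\|F_2\|_2\,\|F_3\|_2 .
\]
Equality holds with nonzero sides exactly when $N\ge2$ and, up to unitary
conjugation, $X_a=\lambda_aJ_a+x_a$ with real numbers $x_a$ and
$\lambda_a\ne0$.
\end{theo}

\begin{proof}
Take $X_3$ diagonal with entries $t_1\ge\dots\ge t_N$, and write
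$X_1=(u_{ij})$, $X_2=(w_{ij})$. For $1\le m<N$, let $P_m$ be the
projection on the first $m$ basis vectors, let $\delta_m=t_m-t_{m+1}$,
and let
\[
a_m=\Tr(P_mF_3)=2\sum_{i\le m<j}\operatorname{Im}(u_{ij}\overline{w_{ij}}).
\]
Since $F_3$ is traceless, $\Tr X_3F_3=\sum_m\delta_ma_m$. Hence
\begin{equation}\label{e1}
\big(\Tr X_3F_3\big)^2\le\Big(\sum_m\delta_m^2|a_m|\Big)\Big(\sum_m|a_m|\Big).
\end{equation}
The entries of $F_1$ and $F_2$ have moduli $|t_i-t_j||w_{ij}|$ and
$|t_i-t_j||u_{ij}|$. As $\sum_{i\le m<j}\delta_m^2\le(t_i-t_j)^2$,
\begin{equation}\label{e2}
\sum_m\delta_m^2|a_m|\le2\sum_{i<j}(t_i-t_j)^2|u_{ij}||w_{ij}|
\le\|F_1\|_2\|F_2\|_2 .
\end{equation}
Let $f$ be the traceless part of $\sum_m\sgn(a_m)P_m$. It is diagonal,
and its entries satisfy $|f_i-f_j|\le|i-j|$. So
$\|f\|_2^2=\frac1N\sum_{i<j}(f_i-f_j)^2\le\nu_N$, and
\begin{equation}\label{e3}
\sum_m|a_m|=\Tr(fF_3)\le\sqrt{\nu_N}\,\|F_3\|_2 .
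\end{equation}
This proves the inequality. The triples in the statement give equality by
\eqref{fuzzy}.

Conversely, suppose that equality holds with nonzero sides. Equality in
\eqref{e3} gives $f=\pm J_3$ and $F_3=cJ_3$ with $c\ne0$, so that
$a_m=c\,m(N-m)/2$. Equality in \eqref{e1} makes all the $\delta_m$ equal
and positive. Thus $X_3=\lambda_3J_3+x_3$.

Equality on the right of \eqref{e2} gives $|w_{ij}|=\lambda|u_{ij}|$ for
$i\ne j$, with $\lambda>0$. Equality on the left then shows that these
entries vanish for $|i-j|\ge2$, and that
$2u_{m,m+1}\overline{w_{m,m+1}}=ia_m$. After conjugation by a diagonal
unitary making the $u_{m,m+1}$ positive, the off-diagonal parts of $X_1$
and $X_2$ are therefore nonzero real multiples of $J_1$ and $J_2$.
Finally, the entry $(m,m+1)$ of $F_3$ vanishes, that is,
\[
(u_{mm}-u_{m+1,m+1})\,w_{m,m+1}=(w_{mm}-w_{m+1,m+1})\,u_{m,m+1}.
\]
One side is imaginary and the other is real. So the diagonals of $X_1$
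and $X_2$ are constant.
\end{proof}

\subsection{The Higgs potential for $SU(2)$}

Take $n=2$ in Section~\ref{higgs}, and a basis $\gamma_a$ of $su(E)$ with
$[\gamma_1,\gamma_2]=\gamma_3$ and cyclically. The curvature along inner
derivations has components $-i(F_a-X_a)$. Half its squared norm is the
case $\alpha=3$, $\beta=1$ of the potential
\[
\mathcal U(X)=\frac12\sum_a\|F_a\|_2^2-\alpha\Tr(X_3F_3)
+\frac\beta2\sum_a\|X_a\|_2^2 .
\]
Gauge invariance allows any coefficients, and $\beta=0$ gives the
dielectric potential of Myers \cite{MYE}. The substitution $X\mapsto-X$
changes the sign of $\alpha$. The following result shows that the
classical phase diagram found in \cite{ABN} among representations of
$su(2)$ holds among all configurations.

\begin{cor}\label{ground}
Let $N\ge2$, $\alpha>0$ and $\beta\ge0$.
\begin{itemize}
\item[(i)] If $\alpha^2<9\beta$, the only global minimum of $\mathcal U$
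is $X=0$.
\item[(ii)] If $\alpha^2=9\beta$, the global minima are the generators of
all $N$-dimensional unitary representations of $su(2)$, multiplied by
$\alpha/3$.
\item[(iii)] If $\alpha^2>9\beta$, the only global minimum is $r_*J$,
where $r_*=\frac14\big(\alpha+\sqrt{\alpha^2-8\beta}\big)$, up to unitary
conjugation and, when $\beta=0$, translation by scalars.
\end{itemize}
If $\alpha^2>9\beta>0$, a Higgs field minimizing $\mathcal U$ at every
point of the base exists if and only if
$W\simeq\mathrm{Sym}^{N-1}E\otimes L$ for a line bundle $L$.
\end{cor}

\begin{proof}
Statements (i) and (ii) follow from
\[
2\,\mathcal U=\sum_a\big\|F_a-\tfrac\alpha3X_a\big\|_2^2
+\big(\beta-\tfrac{\alpha^2}9\big)\sum_a\|X_a\|_2^2 .
\]
For (iii), let $p(r)=\frac12r^4-\frac\alpha3r^3+\frac\beta2r^2$. Its
minimum on $r>0$ is negative and is attained only at $r_*$. Moreover
$\mathcal U(rJ)=3\nu_Np(r)$.

Put $v=\Tr X_3F_3$ and $Y=\sum_a\|F_a\|_2^2$. If $v\le0$, then
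$\mathcal U\ge0$. If $v>0$, define $r,\lambda>0$ by $Y=\lambda r^4$ and
$3v=\lambda r^3$. Since $3v=\sum_a\Tr X_aF_a$, the Cauchy--Schwarz
inequality gives $\sum_a\|X_a\|_2^2\ge\lambda r^2$. Theorem~\ref{sharp}
and the inequality of arithmetic and geometric means give
\[
\lambda=\frac{(3v)^4}{Y^3}\le3\nu_N .
\]
Hence $\mathcal U\ge\lambda p(r)\ge3\nu_Np(r_*)$. Equality forces $r=r_*$
and $X_a=\lambda_aJ_a+x_a$, with $|\lambda_1|=|\lambda_2|=|\lambda_3|$ and
$\lambda_1\lambda_2\lambda_3>0$. Changing two signs is a conjugation, so
we may take $\lambda_a=r_*$. If $\beta>0$, equality also forces $x_a=0$.

Thus, for $\alpha^2>9\beta>0$, the field $B$ minimizes $\mathcal U$
everywhere exactly when $B/r_*$ is an irreducible representation of
$su(E)$ in each fiber of $W$. By Schur's lemma, the intertwiners from
$\mathrm{Sym}^{N-1}E$ to $W$ then form a line bundle $L$, and evaluation
is the required isomorphism. Conversely, the natural action of $su(E)$ on
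$\mathrm{Sym}^{N-1}E\otimes L$, multiplied by $r_*$, is such a field.
\end{proof}

\subsection{The quintic Chern--Simons term}

For five matrices, the norm in Theorem~\ref{main} is the one which occurs
in the Yang--Mills action $Y=\sum_{a<b}\|F_{ab}\|_2^2$, and the theorem
reads $|\cV|\le CY^{5/4}$. The action $S=Y-\alpha\cV$, with $\alpha\ne0$,
is the model for the fuzzy four-sphere studied in \cite{KIM,ABNN}. Its
commutative solutions are protected by a barrier which does not shrink as
$N$ grows.

\begin{cor}
There is $c>0$, independent of $N$ and $\alpha$, with the following
properties. Every critical point of $S$ either consists of commuting
matrices or satisfies $S\ge c\,\alpha^{-4}$. Every continuous path from
commuting matrices to a configuration with $S<0$ meets the set where
$S\ge c\,\alpha^{-4}$.
\end{cor}

\begin{proof}
Let $Y_0=(2C|\alpha|)^{-4}$, so that $|\alpha\cV|\le Y/2$ whenever
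$Y\le Y_0$. At a critical point, scaling gives $4Y=5\alpha\cV$. So either
$Y=0$, or $Y>Y_0$ and $S=Y/5$. A path as in the statement passes through
$Y=Y_0$, where $S\ge Y_0/2$.
\end{proof}

\section{Conclusions}

The Chern--Simons terms of a noncommutative connection are controlled by
the commutators of its Higgs field in the way a volume is controlled by
an area. No semiclassical assumption is needed, and the size of the
matrices plays no role. What makes the inequality hold is the integrality
of the index $\iota$, which takes the place of the winding number of a
hypersurface.

Two questions on constants remain open. We have not found the best $C_k$
in Theorem~\ref{main}. Nor have we shown that the correction in
Theorem~\ref{eucl} can be removed. The natural conjecture is
\[
36\pi\,\cV(X)^2\le\sqrt{1-N^{-2}}\;\cA(X)^3,
\]
with equality for the fuzzy sphere. Theorem~\ref{sharp} proves this
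inequality when $\cA$ is replaced by the larger quantity
$2\pi\big(N\sum_a\|F_a\|_2^2\big)^{1/2}$.

\end{document}
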